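\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Long range order in a weak random field without coarse-grained contours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that the random field Ising model in dimension at least three is ordered when the temperature and the disorder are small, a theorem of Imbrie (1985) and Bricmont--Kupiainen (1988). We keep the Peierls map of Ding--Zhuang (2021), but dispense with the concentration inequality, the coarse graining of contours and the chaining argument that accompany it. Instead, an elementary inequality, proved one site at a time, replaces the change of free energy under a flip of the field by twice the sum of the flipped field. This sum is then estimated by expanding it in the Haar basis. The proof also covers the random field Potts model. Combined with an estimate of Ding--Wirth (2020), it gives the lower bound on the two-dimensional correlation length as well.
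\end{abstract}

\section{Introduction}

Let $d\geq 2$, let $o$ be the origin of the nearest neighbor lattice $\Z^d$, and put $\Lambda_N=[-N,N]^d\cap\Z^d$. The disorder is a family $h=(h_v)$ of independent standard Gaussian variables, with law $\P$ and expectation $\E$. Extend each $\sigma\in\{-1,1\}^{\Lambda_N}$ to $\Z^d$ by a constant boundary value $\pm1$. For $\epsilon\geq0$, its energy in the random field Ising model (RFIM) is
\begin{equation}\label{eq-H}
H^{\pm}_h(\sigma)=-\sum_{\{u,v\}}\sigma_u\sigma_v-\epsilon\sum_{v\in\Lambda_N}h_v\sigma_v,
\end{equation}
where the first sum runs over the edges with at least one end in $\Lambda_N$. At temperature $T>0$ the Gibbs measure and the partition function are
\begin{equation}\label{eq-mu}
\mu^\pm_{T,\Lambda_N,\epsilon h}(\sigma)=\frac{e^{-H^\pm_h(\sigma)/T}}{\mathcal Z^\pm(h)},\qquad
\mathcal Z^\pm(h)=\sum_\sigma e^{-H^\pm_h(\sigma)/T}.
\end{equation}
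At $T=0$ the Gibbs measure is uniform on the ground states, that is, on the minimizers of the energy. We read $e^{-c/0}$ as $0$. Long range order means that
$$m_{T,\Lambda_N,\epsilon h}=\mu^+_{T,\Lambda_N,\epsilon h}(\sigma_o=1)-\mu^-_{T,\Lambda_N,\epsilon h}(\sigma_o=1)$$
does not vanish as $N\to\infty$.

Imry and Ma \cite{IM75} predicted that order survives a weak field exactly when $d\geq3$. Its absence for $d=2$ is a theorem of Aizenman and Wehr \cite{AW90}. For $d\geq 3$, Chalker \cite{Chalker83} and Fisher, Fr\"ohlich and Spencer \cite{FFS84} confirmed the prediction in the approximation that no contour lies inside another. Imbrie \cite{Imbrie85} (for $T=0$) and Bricmont and Kupiainen \cite{BK88} (for small $T>0$) treated the true model by renormalization. Ding and Zhuang \cite{DZ} then found a much shorter route: they flip the field together with the spins, and control the resulting change of free energy by the coarse graining and chaining of \cite{FFS84}. Theirs is the simplest proof we know of. Later accounts and extensions, such as \cite{DLX,Maia,CZLZ,JKK}, still rely on that coarse graining.

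The purpose of this paper is to prove the theorem without it.

\begin{theorem}[\cite{Imbrie85,BK88,DZ}]\label{thm-Ising}
Let $d\geq3$. There is $c=c(d)>0$ such that, whenever $0\leq T,\epsilon\leq c$ and $N\geq1$,
$$\P\Big(\mu^+_{T,\Lambda_N,\epsilon h}(\sigma_o=1)\geq 1-e^{-c/T}\Big)\geq 1-e^{-c/\epsilon^2}.$$
\end{theorem}

This contains \cite[Theorem 1.1]{DZ}, where both error terms appear in both places. The other two theorems of \cite{DZ} follow with little extra work. The first concerns the correlation length $\psi(T,\mathsf m,\epsilon)=\min\{N\geq 1:\E\, m_{T,\Lambda_N,\epsilon h}\leq\mathsf m\}$ in the plane.

\begin{theorem}[\cite{DW,DZ}]\label{thm-2d}
Let $d=2$ and $\mathsf m\in(0,1)$. There is $c=c(\mathsf m)>0$ such that $\psi(T,\mathsf m,\epsilon)\geq e^{c\epsilon^{-4/3}}$ whenever $0\leq T\leq c$ and $0<\epsilon\leq c$.
\end{theorem}

The second concerns the random field Potts model with $\mathsf q\geq3$ colors. Here the disorder consists of independent standard Gaussian variables $h_{\mathsf k,v}$, $\mathsf 1\leq\mathsf k\leq\mathsf q$. A configuration $\sigma\in\{\mathsf 1,\ldots,\mathsf q\}^{\Lambda_N}$ is extended by the color $\mathsf 1$, and has energy
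\begin{equation}\label{eq-H-Potts}
H^{\mathsf 1}_h(\sigma)=-\sum_{\{u,v\}}\one_{\sigma_u=\sigma_v}-\epsilon\sum_{v\in\Lambda_N}h_{\sigma_v,v}.
\end{equation}
The measure $\mu^{\mathsf 1}_{T,\Lambda_N,\epsilon h}$ and the partition function $\mathcal Z^{\mathsf 1}(h)$ are defined as in \eqref{eq-mu}.

\begin{theorem}[\cite{DZ}]\label{thm-Potts}
Let $d,\mathsf q\geq3$. There is $c=c(d,\mathsf q)>0$ such that, whenever $0\leq T,\epsilon\leq c$ and $N\geq1$,
$$\P\Big(\mu^{\mathsf 1}_{T,\Lambda_N,\epsilon h}(\sigma_o=\mathsf 1)\geq 1-e^{-c/T}\Big)\geq 1-e^{-c/\epsilon^2}.$$
\end{theorem}

Theorems~\ref{thm-Ising} and \ref{thm-Potts} are proved from scratch. For Theorem~\ref{thm-2d} we quote, as \cite{DZ} does, an estimate from \cite{DW}.

\begin{remark}
The proof of Theorem~\ref{thm-Ising} uses only that the $h_v$ are independent, symmetric, and satisfy $\E e^{\lambda h_v}\leq e^{\lambda^2/2}$ for all real $\lambda$. It therefore applies unchanged to symmetric sub-Gaussian fields, for instance to random signs.
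\end{remark}

\section{Overview of the proof}

Write $\Lambda=\Lambda_N$. For $A\subset\Lambda$, let $\partial A$ be the set of edges of $\Z^d$ with exactly one end in $A$. Let $h^A$ be the field $h$ with its sign reversed on $A$, and put
$$S_A=\sum_{v\in A}h_v.$$
The idea of \cite{DZ}, which we keep, is to reverse both the spins and the field inside a contour $\partial A$. This lowers the energy by $2|\partial A|$, at the price of changing $F(h)=T\log\mathcal Z^+(h)$ into $F(h^A)$. The Peierls argument therefore succeeds once
\begin{equation}\label{eq-goal}
F(h^A)-F(h)\leq|\partial A|\quad\text{for all contours $\partial A$ around the origin.}
\end{equation}
The difficulty lies in \eqref{eq-goal}. The existing proof first derives sub-Gaussian increments for $A\mapsto F(h^A)$ from Gaussian concentration. Following \cite{FFS84}, it then approximates $A$ by a union of cubes at every scale. It bounds the perimeters and the successive differences of these approximations by isoperimetry, counts the approximations (which need not be connected), and chains along them.

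We use two steps instead. The first (Lemma~\ref{lem-compare}) removes $F$ from the problem: for any penalty $b$,
$$\E\max_A\big[F(h^A)-F(h)-b(A)\big]\leq\E\max_A\big[2\epsilon S_A-b(A)\big].$$
On the right is the quantity that appears when nested contours are neglected, so in this sense nesting can only help. The proof comes down to the identity $\frac12(|m+r|+|m-r|)=\max\{|m|,|r|\}$.

The second step (Lemma~\ref{lem-linear}) bounds $S_A$. Since $S_A$ is linear in $h$, we can decompose the field and leave the contour alone. The Haar coefficients of $h$ of typical size contribute at most a multiple of $|\partial A|$, by the Imry--Ma computation. The exceptional ones are too sparse for a walk along $\partial A$ to collect many of them, by a first moment bound. All that remains of the multiscale analysis is a convergent sum over scales.

Several ingredients have precedents. Replacing one variable at a time inside a maximum is how the contraction principle is proved in \cite[Theorem 4.12]{LT}; see also \cite{Maurer}. A reduction to $S_A$ through the majorizing measure theorem is used in \cite{DZ} for $d=2$. For Gaussian fields, and with an unspecified constant in place of $2$, Lemma~\ref{lem-compare} could also be deduced from concentration and the general comparison theorem \cite[Theorem 1.3]{vH}. Lemma~\ref{lem-linear} is a form of the estimate of \cite{Chalker83,FFS84}, with a different proof. Dyadic decompositions of noise are familiar from optimal matching \cite{AKT}, and bounding Haar coefficients by perimeter is standard \cite{CDPX}. Summing over the rare sites along a tour is a device from the theory of greedy lattice animals \cite{CGGK}. Finally, the parity argument in Lemma~\ref{lem-contour} is classical; see \cite{Timar}.

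\section{Long range order for the Ising model}

Throughout, $c$ denotes a small positive constant that may decrease from line to line. It never depends on $N$, $T$ or $\epsilon$.

\subsection{Contours}

We need only one geometric property of a contour, and we take it as the definition. Let $\mathfrak A$ be the family of nonempty sets $A\subset\Lambda$ for which some nearest neighbor walk of $6|\partial A|$ steps, started at $o$, traverses every edge of $\partial A$. Put $\mathfrak A_0=\mathfrak A\cup\{\emptyset\}$. A finite set is determined by its boundary, and for $A\in\mathfrak A$ the boundary is determined by a walk and a subset of its steps. Hence
\begin{equation}\label{eq-count}
|\{A\in\mathfrak A:|\partial A|=n\}|\leq(4d)^{6n}.
\end{equation}

\begin{lemma}\label{lem-contour}
If $o\in B\subset\Lambda$, then there is $A\in\mathfrak A$ with $\partial A\subset\partial B$.
\end{lemma}

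\begin{proof}
Link two edges of $\partial B$ if they lie on a common unit square, and split $\partial B$ into connected classes. Fix $w\notin\Lambda$. A path from $w$ to $o$ crosses $\partial B$ an odd number of times, so it crosses some class $\gamma$ an odd number of times. Each unit square contains an even number of edges of $\partial B$, all in one class. Thus $\gamma$ meets each unit square in an even number of edges. The same holds for each cycle, since a cycle is a sum of unit squares modulo $2$. We may therefore define $A$ as the set of vertices reached from $w$ by crossing $\gamma$ an odd number of times. Then $\partial A=\gamma$ and $o\in A$. Also $A\subset\Lambda$, because $\Lambda^c$ is connected and contains no edge of $\gamma$.

Let $n=|\gamma|$. Two linked edges share a vertex or are joined by an edge, so adding at most $n-1$ edges turns $\gamma$ into a connected graph. Join $o$ to this graph by the longest segment $o,e_1,\ldots,re_1$ contained in $A$. Each of the $r+1$ lines through these points in direction $e_2$ contains an edge of $\gamma$, so $r<n$. The resulting connected graph has at most $3n$ edges, and a walk from $o$ can traverse each of them exactly twice. Prolonging this walk to $6n$ steps shows that $A\in\mathfrak A$.
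\end{proof}

\subsection{Comparison with the sum of the field}

We call $F:\R^\Lambda\to\R$ \emph{$\epsilon$-Lipschitz} if $|F(x)-F(y)|\leq\epsilon\sum_v|x_v-y_v|$ for all $x,y$.

\begin{lemma}\label{lem-compare}
Let $(h_v)_{v\in\Lambda}$ be independent, symmetric and integrable, and let $F$ be $\epsilon$-Lipschitz. For any real function $b$ on a nonempty family of subsets $A\subset\Lambda$,
$$\E\max_A\big[F(h^A)-F(h)-b(A)\big]\leq\E\max_A\big[2\epsilon S_A-b(A)\big].$$
\end{lemma}

\begin{proof}
Condition on the numbers $a_v=|h_v|$, so that the $h_v$ are independent and uniform on $\{\pm a_v\}$. Under this conditioning let $g$ be an independent copy of $h$. For $U\subset\Lambda$ set
$$\Phi(U)=\E\max_A\Big[F(h^{A\setminus U})+2\epsilon\sum_{u\in A\cap U}g_u-b(A)\Big].$$
The lemma follows from $\Phi(\emptyset)\leq\Phi(\Lambda)$ by subtracting $\E F(h)$ from both sides. So it is enough to show that $\Phi(U)\leq\Phi(U\cup\{v\})$ for $v\notin U$.

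Condition further on all variables except $h_v$ and $g_v$. In the bracket defining $\Phi(U)$, replace the $v$-th argument of $F$ by a real number $x$. Let $f_0(x)$ be the maximum of the result over the sets $A\not\ni v$, and $f_1(x)$ its maximum over the sets $A\ni v$. Both functions are $\epsilon$-Lipschitz, and we must prove that
\begin{equation}\label{eq-one-site}
\E\max\{f_0(h_v),\,f_1(-h_v)\}\leq\E\max\{f_0(h_v),\,f_1(h_v)+2\epsilon g_v\}.
\end{equation}
The first entries of the two maxima are equal, and the second entries have the same mean. This settles the case where all of the sets $A$, or none of them, contain $v$. Otherwise, since $2\max\{x,y\}=x+y+|x-y|$, it remains to compare the absolute differences of the entries.

Let $m=\E f_0(h_v)-\E f_1(h_v)$. The variable $f_0(h_v)-f_1(-h_v)$ has mean $m$ and takes two equally likely values, which differ by at most $4\epsilon a_v$. These values are thus $m\pm r$ with $0\leq r\leq2\epsilon a_v$, and
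\begin{align*}
\E|f_0(h_v)-f_1(-h_v)|=\max\{|m|,r\}&\leq\max\{|m|,2\epsilon a_v\}\\
&=\E|m-2\epsilon g_v|\leq\E|f_0(h_v)-f_1(h_v)-2\epsilon g_v|.
\end{align*}
The last step is Jensen's inequality in the variable $h_v$. This proves \eqref{eq-one-site}.
\end{proof}

\subsection{Upper bound on the sum of the field}

\begin{lemma}\label{lem-linear}
Let $d\geq3$. There are $t_0,c>0$, depending only on $d$, such that for all $t\geq t_0$,
\begin{equation}\label{eq-linear}
\E\max_{A\in\mathfrak A_0}\big[S_A-t|\partial A|\big]\leq e^{-ct^2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The Haar expansion.} The boxes of generation $0$ are the sites of $\Z^d$. For $k\geq1$, obtain the boxes of generation $k$ by gluing those of generation $k-1$ in adjacent pairs along the direction $i\equiv k\pmod d$, so that they again form a grid tiling $\Z^d$. A box $Q$ of generation $k$ has $2^k$ sites and two halves $Q^\pm$. Its side in the gluing direction has $2^{\lceil k/d\rceil}$ sites. The functions
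$$\varphi_Q=2^{-k/2}(\one_{Q^+}-\one_{Q^-}),\qquad Q\text{ of generation }k\geq1,$$
are orthonormal in $\ell^2(\Z^d)$. They form a basis, because a function orthogonal to all of them is constant on every box, and hence vanishes if it lies in $\ell^2$. By Parseval's identity,
\begin{equation}\label{eq-Parseval}
S_A=\sum_Q\xi_Q\langle\one_A,\varphi_Q\rangle,\qquad\text{where }\xi_Q=\sum_{v\in\Lambda}h_v\varphi_Q(v).
\end{equation}
The $\xi_Q$ of a given generation are independent, and $\E e^{\lambda\xi_Q}\leq e^{\lambda^2/2}$ for all $\lambda$.

Let $n_Q$ be the number of edges of $\partial A$ with both ends in $Q$. Cut $Q$ into line segments parallel to the gluing direction. A segment on which $\one_A$ is constant contributes nothing to $|A\cap Q^+|-|A\cap Q^-|$. There are at most $n_Q$ other segments, and each contributes at most $2^{\lceil k/d\rceil-1}\leq2^{k/3}$ in absolute value. (This is the only use of $d\geq3$.) Together with the trivial bound, this gives
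\begin{equation}\label{eq-coefficient}
|\langle\one_A,\varphi_Q\rangle|\leq\min\{2^{-k/6}n_Q,\ 2^{k/2}\}.
\end{equation}

Put $s=t/100$, and call a box $Q$ of generation $k$ \emph{bad} if $|\xi_Q|>sk$. Within one generation the $n_Q$ add up to at most $|\partial A|$, and $\sum_{k\geq1}k2^{-k/6}\leq75$. So \eqref{eq-Parseval} and \eqref{eq-coefficient} yield
\begin{equation}\label{eq-split}
S_A\leq75s|\partial A|+\sum_{k\geq1}2^{k/2}W_k(A),
\end{equation}
where $W_k(A)$ is the sum of $|\xi_Q|$ over the bad boxes of generation $k$ with $n_Q>0$.

\emph{The bad boxes.} Fix $k$. The boxes of generation $k$ form a copy of $\Z^d$. Let $\rho$ be its graph distance, and let $Q_0$ be the box containing $o$. Define a random variable that does not depend on $A$:
$$Y_k=\sum_{m\geq1}\ \sum_{\substack{Q_1,\ldots,Q_m\\ \text{distinct and bad}}}\exp\Big(\sum_{i=1}^m\big[\,|\xi_{Q_i}|-2^{-k}\rho(Q_{i-1},Q_i)\big]\Big).$$
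For $A\in\mathfrak A$, a walk of $6|\partial A|$ steps from $o$ visits every box counted in $W_k(A)$. If there are such boxes, list them as $Q_1,\ldots,Q_m$ in order of first visit. Then $\sum_i\rho(Q_{i-1},Q_i)\leq6|\partial A|$. Applying $x\leq e^x$ to the corresponding term of $Y_k$, we get
$$W_k(A)\leq 6\cdot2^{-k}|\partial A|+Y_k,$$
which is also true if there are no such boxes. Insert this into \eqref{eq-split}. As $6\sum_{k\geq1}2^{-k/2}\leq15$ and $75s+15\leq t$ for $t\geq60$, we conclude that
\begin{equation}\label{eq-pointwise}
\max_{A\in\mathfrak A_0}\big[S_A-t|\partial A|\big]\leq\sum_{k\geq1}2^{k/2}Y_k.
\end{equation}

It remains to bound $\E Y_k$. Take $t$ large, so that $a=sk\geq4$. If $Q$ is bad, then $(a-1)(|\xi_Q|-a)\geq0$, that is, $|\xi_Q|\leq a|\xi_Q|-a^2+a$. Hence
$$\E\big[e^{|\xi_Q|}\one_{Q\text{ is bad}}\big]\leq2e^{a^2/2-a^2+a}\leq2e^{-s^2k^2/4}.$$
Moreover $\sum_{z\in\Z^d}e^{-\theta|z|_1}\leq(3/\theta)^d$ for $0<\theta\leq1$. Using independence, and then summing over $Q_m,\ldots,Q_1$ in turn, we find
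$$\E Y_k\leq\sum_{m\geq1}\Big(2e^{-s^2k^2/4}\,(3\cdot2^k)^d\Big)^m\leq e^{-s^2k/5}$$
for all $k\geq1$, once $s$ is large in terms of $d$. So the right side of \eqref{eq-pointwise} has mean at most $e^{-s^2/6}$ for large $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-Ising}}\label{sec-Peierls}

The last two lemmas combine to give \eqref{eq-goal}.

\begin{corollary}\label{cor-main}
Let $d\geq3$ and $\delta>0$. There is $c=c(d,\delta)>0$ such that, for $0\leq\epsilon\leq c$ and every $\epsilon$-Lipschitz $F$,
$$\P\big(F(h^A)-F(h)\leq\delta|\partial A|\text{ for all }A\in\mathfrak A\big)\geq1-e^{-c/\epsilon^2}.$$
\end{corollary}

\begin{proof}
If $\epsilon=0$, then $F$ is constant. Otherwise put $t=\delta/(4\epsilon)$ and
$$M=\max_{A\in\mathfrak A_0}\big[F(h^A)-F(h)-\tfrac\delta2|\partial A|\big].$$
Taking $A=\emptyset$ shows that $M\geq0$, and $M>\delta/2$ whenever the event in the statement fails. For small $\epsilon$, Lemmas~\ref{lem-compare} and \ref{lem-linear} give $\E M\leq2\epsilon e^{-ct^2}$. Markov's inequality finishes the proof.
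\end{proof}

Let $F(h)=T\log\mathcal Z^+(h)$ if $T>0$, and $F(h)=-\min_\sigma H^+_h(\sigma)$ if $T=0$. For each $\sigma$ the map $h\mapsto H^+_h(\sigma)$ is $\epsilon$-Lipschitz, and therefore so is $F$. By Corollary~\ref{cor-main}, with probability at least $1-e^{-c/\epsilon^2}$ we have $F(h^A)-F(h)\leq|\partial A|$ for all $A\in\mathfrak A$. Fix such a field $h$.

Suppose that $\sigma_o=-1$. Lemma~\ref{lem-contour}, applied to the set of minus spins, gives $A\in\mathfrak A$ such that the spins disagree across every edge of $\partial A$. Let $\sigma^A$ be $\sigma$ with its sign reversed on $A$. Then
\begin{equation}\label{eq-flip}
H^+_{h^A}(\sigma^A)=H^+_h(\sigma)-2|\partial A|.
\end{equation}
If $T=0$ and $\sigma$ were a ground state, \eqref{eq-flip} would give $F(h^A)\geq F(h)+2|\partial A|$, contrary to the choice of $h$. Thus every ground state has $\sigma_o=1$. If $T>0$, group the configurations with $\sigma_o=-1$ according to $A$. For fixed $A$ the map $\sigma\mapsto\sigma^A$ is injective, so \eqref{eq-flip} and \eqref{eq-count} give
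$$\mu^+_{T,\Lambda,\epsilon h}(\sigma_o=-1)\leq\sum_{A\in\mathfrak A}e^{-2|\partial A|/T}\,\frac{\mathcal Z^+(h^A)}{\mathcal Z^+(h)}\leq\sum_{n\geq1}(4d)^{6n}e^{-n/T}\leq e^{-1/(2T)}$$
when $T$ is small. \qed

\subsection{Proof of Theorem~\ref{thm-2d}}

Only Lemma~\ref{lem-linear} needs a substitute when $d=2$. We use the following result of Ding and Wirth (\cite[Proposition 2.2]{DW}, together with the identity proved just after it). There is $C>0$ such that for $N\geq2$ and $u>0$,
$$\P\big(R>C(\log N)^{3/4}+u\big)\leq2e^{-u^2/2},\qquad\text{where }R=\max_{\substack{\emptyset\neq B\subset\Lambda_N\\ B\text{ connected}}}\frac{|S_B|}{|\partial B|}.$$
The boundaries of the connected components of any $A\subset\Lambda_N$ partition $\partial A$, so $S_A\leq R|\partial A|$. Also $|\partial A|\leq36N^2$. Suppose that $2\leq N\leq\exp(ct^{4/3})$, with $c$ so small that $C(\log N)^{3/4}\leq t/2$. For large $t$ we then have
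$$\E\max_{A\in\mathfrak A_0}\big[S_A-t|\partial A|\big]\leq36N^2\,\E(R-t)_+\leq72N^2\int_{t/2}^\infty e^{-u^2/2}\,du\leq e^{-t^2/9}.$$
The left side increases with $N$, so the case $N=1$ is covered too. Thus \eqref{eq-linear} holds for all $N\leq\exp(ct^{4/3})$. Section~\ref{sec-Peierls}, where $t=1/(4\epsilon)$, now gives the conclusion of Theorem~\ref{thm-Ising} for $d=2$ and $N\leq\exp(c\epsilon^{-4/3})$. For these $N$, by the symmetry $(h,\sigma)\mapsto(-h,-\sigma)$,
$$\E\,m_{T,\Lambda_N,\epsilon h}=2\,\E\,\mu^+_{T,\Lambda_N,\epsilon h}(\sigma_o=1)-1\geq1-2e^{-c/T}-2e^{-c/\epsilon^2}.$$
This exceeds $\mathsf m$ when $T$ and $\epsilon$ are small in terms of $\mathsf m$. \qed

\section{Long range order for the Potts model}

In \cite{DZ} the colors inside a contour are permuted cyclically. We exchange two colors instead. This acts on the disorder as a change of sign, so Corollary~\ref{cor-main} applies as it stands.

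\begin{proof}[Proof of Theorem~\ref{thm-Potts}]
Let $F(h)=T\log\mathcal Z^{\mathsf 1}(h)$, or $F(h)=-\min_\sigma H^{\mathsf 1}_h(\sigma)$ if $T=0$. For a transposition $\tau$ of two colors $\mathsf a,\mathsf b$ and for $A\subset\Lambda$, let $\sigma^{A,\tau}$ be obtained from $\sigma$ by applying $\tau$ on $A$. Let $h^{A,\tau}$ be obtained from $h$ by exchanging $h_{\mathsf a,v}$ and $h_{\mathsf b,v}$ for all $v\in A$.

Fix $\tau$. The variables
$$x_v=\frac{h_{\mathsf a,v}-h_{\mathsf b,v}}{\sqrt2},\qquad y_v=\frac{h_{\mathsf a,v}+h_{\mathsf b,v}}{\sqrt2}$$
are independent standard Gaussians. Condition on $y$ and on the fields of the other colors. Then $F$ is an $\epsilon$-Lipschitz function of $x$, and passing from $h$ to $h^{A,\tau}$ replaces $x$ by $x^A$. Apply Corollary~\ref{cor-main} with $\delta=1/(2\mathsf q)$ and take a union bound over $\tau$. For small $\epsilon$, with probability at least $1-e^{-c/\epsilon^2}$,
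\begin{equation}\label{eq-Potts-good}
F(h^{A,\tau})-F(h)\leq\frac{|\partial A|}{2\mathsf q}\qquad\text{for all $A\in\mathfrak A$ and all $\tau$.}
\end{equation}
Fix a field $h$ with this property.

Suppose that $\sigma_o=\mathsf a\neq\mathsf 1$. Lemma~\ref{lem-contour}, applied to the set of sites of color $\mathsf a$, gives $A\in\mathfrak A$ such that every edge of $\partial A$ has exactly one end of color $\mathsf a$. Some color $\mathsf b\neq\mathsf a$ occurs at the other end of at least $|\partial A|/\mathsf q$ of these edges. Let $\tau$ exchange $\mathsf a$ and $\mathsf b$. On passing from $(h,\sigma)$ to $(h^{A,\tau},\sigma^{A,\tau})$, the field term in \eqref{eq-H-Potts} and the terms of the edges outside $\partial A$ do not change. No edge of $\partial A$ had equal colors at its ends before, and those with colors $\{\mathsf a,\mathsf b\}$ do afterwards. Hence
$$H^{\mathsf 1}_{h^{A,\tau}}(\sigma^{A,\tau})\leq H^{\mathsf 1}_h(\sigma)-|\partial A|/\mathsf q.$$
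For $T=0$, this and \eqref{eq-Potts-good} show that $\sigma$ is not a ground state. For small $T>0$, grouping the configurations according to $(A,\tau)$ gives
$$\mu^{\mathsf 1}_{T,\Lambda,\epsilon h}(\sigma_o\neq\mathsf 1)\leq\sum_\tau\sum_{A\in\mathfrak A}e^{-|\partial A|/(\mathsf qT)}\,\frac{\mathcal Z^{\mathsf 1}(h^{A,\tau})}{\mathcal Z^{\mathsf 1}(h)}\leq\mathsf q^2\sum_{n\geq1}(4d)^{6n}e^{-n/(2\mathsf qT)}\leq e^{-c/T},$$
where we used \eqref{eq-Potts-good} and \eqref{eq-count}.
\end{proof}

\end{document}
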